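\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}[section]

\newcommand{\forces}{\Vdash}
\newcommand{\rest}{{\restriction}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\dbQ}{{\dot{\mathbb Q}}}
\newcommand{\cB}{{\mathcal B}}

\begin{document}

\title[Sweet after sweet]{Sweet after sweet: a short proof of the
composition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ros{\l}anowski and Shelah that
topological sweetness survives composition with an iterably sweet forcing
notion.
\end{abstract}

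\maketitle

\tableofcontents

\section{Introduction}
This note concerns two strong forms of the ccc and the way they combine.
Both descend from the {\em sweetness} of Shelah \cite{Sh:176}, which was
designed to produce, without an inaccessible cardinal, a model where every
projective set has the Baire property. That construction alternates
amalgamations with two--step iterations (see Judah and Ros{\l}anowski
\cite{JuRo}), so it calls for a chain condition which withstands both. Stern
\cite{St85} found that the first of our two properties, {\em topological
sweetness}, serves this purpose too.

In \cite{Sh:176} and \cite{St85} the second iterand is a specific forcing
notion, Hechler or Universal Meager. Ros{\l}anowski and Shelah
\cite[\S 4]{RoSh:672} isolated the second property, {\em iterable
sweetness}, and proved a general theorem: if $\bP$ is topologically sweet
and $\dbQ$ is forced to be iterably sweet, then the topology of $\bP$
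extends to a sweet topology on a dense subset of $\bP*\dbQ$. Iterable
sweetness reappears in Ros{\l}anowski and Shelah \cite{RoSh:856} and in
Garti and Shelah \cite{GaSh}, but we know of no proof of the theorem other
than the original one.

The paper \cite{RoSh:672} has several themes and does not name a main
theorem. We take this one, its general preservation result, to be the main
theorem, and we reprove it with the same hypotheses and conclusion (see
\ref{main}). The results of that paper on creature forcings and on sourness
are not treated here.

Two things shorten the proof. We use a coarser topology, generated outside
$\bP$ by a single kind of downward closed sets. We also prove one lemma on
subsequences, in which no names occur, and this lemma supplies all the
conditions of $\bP$ that we need. A comparison with the original argument,
and a list of what we borrow from it, are left for the {\em Epilogue}.

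\subsection{The content of the paper}
The next section gives the definitions and two lemmas about a single
topologically sweet forcing notion. The section after it contains the
theorem and an example. The proofs assume only the basics of forcing.

\subsection{Notation}
As in \cite{RoSh:672}, $p\leq q$ means that {\em $q$ is stronger than $p$};
we then call $q$ an {\em extension} of $p$.
\begin{enumerate}
\item Every forcing notion $\bP$ has exactly one weakest condition,
$\emptyset_\bP$. Names carry a dot, and $\lessdot$ denotes ``complete
suborder''.
\item For $A\subseteq\bP$ and $s\in\bP$ we write
\[A^\downarrow=\{p\in\bP:(\exists t\in A)(p\leq t)\},\qquad
s^\uparrow=\{t\in\bP: s\leq t\}.\]
An {\em upper set} is a set closed under extensions. The word ``open''
always refers to a topology.
\item In $\bP*\dbQ$ we identify $(p,\dot q)$ with $(p,\dot q')$ when
$p\forces\dot q=\dot q'$, and we identify $p\in\bP$ with
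$(p,\emptyset_\dbQ)$.
\item ``Almost all'' means ``all but finitely many''.
\end{enumerate}

\section{Two flavours of sweetness}

\subsection{The definitions}

\begin{definition}[Stern {\cite[Def.~1.2]{St85}}]
A forcing notion $\bP$ together with a topology $\tau$ on it is {\em a model
of topological sweetness} if
\begin{enumerate}
\item[(T1)] $\tau$ is second countable,
\item[(T2)] $\{\emptyset_\bP\}\in\tau$,
\item[(T3)] whenever $p_n\to p$ and $p\leq s\in U\in\tau$, some $t\in U$
extends both $s$ and infinitely many of the $p_n$.
\end{enumerate}
Such a model $(\bR,\tau^*)$ {\em extends} $(\bP,\tau)$ if $\bP\lessdot\bR$,
$\bP\in\tau^*$ and $\tau^*\rest\bP=\tau$.
\end{definition}

\begin{definition}[Ros{\l}anowski and Shelah {\cite[Def.~4.2.1]{RoSh:672}}]
A forcing notion $\bQ$ together with a countable basis $\cB$ of a topology
on it is {\em a model of iterable sweetness} if
\begin{enumerate}
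\item[(I1)] the intersection of two members of $\cB$ is in $\cB$,
\item[(I2)] the members of $\cB$ are directed and downward closed,
\item[(I3)] whenever $q_n\to q$ and $\{q\}\cup\{q_n:n<\omega\}\subseteq
V\in\cB$, this set has an upper bound in $V$.
\end{enumerate}
\end{definition}

\subsection{Thinning out}
In this subsection $(\bP,\tau)$ is a model of topological sweetness.

\begin{lemma}[Compare {\cite[Lemma 4.2.3(1)]{RoSh:672}}]
\label{down}
If $U$ is open and $E$ is an upper set, then $(U\cap E)^\downarrow$ is open.
\end{lemma}

\begin{proof}
Otherwise, by (T1), some sequence $\langle p_n:n<\omega\rangle$ outside
$(U\cap E)^\downarrow$ converges to a condition $p\leq s\in U\cap E$. By
(T3), some $t\in U$ extends $s$ and one of the $p_n$. Then $t\in U\cap E$, a
contradiction.
\end{proof}

\begin{lemma}
\label{thin}
Let $D_k$ and $D_{k,n}$ (for $k,n<\omega$) be upper sets. Assume that each
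open set which meets $D_k$ meets $D_{k,n}$ for almost all $n$. Then there is
an infinite $X\subseteq\omega$ such that the sets
\[E_k=\{t\in\bP: t\in D_{k,n}\mbox{ for almost all }n\in X\}\]
have the following property.
\begin{enumerate}
\item[$(\circledast)$] If $U$ is open, then every $s\in U\cap D_k$ has an
extension in $U\cap E_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $U$ is open, $s\in U\cap D_k$, and $Y\subseteq\omega$ is
infinite. By the assumption and (T1), there are $n_0<n_1<\ldots$ in $Y$ and
$s_j\in D_{k,n_j}$ with $s_j\to s$. By (T3), some $t\in U$ extends
infinitely many $s_j$. So the set $\{n\in Y:t\in D_{k,n}\}$ is infinite.

Fix a countable basis of $\tau$ and list the pairs $(U,k)$ in which $U$ is a
basic set meeting $D_k$. Starting with $Y=\omega$, shrink $Y$ as above for
each pair in turn, and let $X$ be an infinite set almost contained in all
the resulting sets. Then every open set which meets $D_k$ meets $E_k$.

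Now let $U$ be open and $s\in U\cap D_k$. The set
$(U\cap s^\uparrow)^\downarrow$ contains $s$ and is open by \ref{down}, so
it meets $E_k$. Since $E_k$ is an upper set, $U\cap s^\uparrow$ meets $E_k$
too.
\end{proof}

\section{Sweet after sweet}

\subsection{The composition}

\begin{theorem}[Ros{\l}anowski and Shelah {\cite[\S 4]{RoSh:672}}]
\label{main}
Let $(\bP,\tau)$ be a model of topological sweetness, and let $\bP$ force
that $(\dbQ,\dot\cB)$ is a model of iterable sweetness. Then there are a
dense set $\bR\subseteq\bP*\dbQ$ with $\bP\subseteq\bR$ and a topology
$\tau^*$ on $\bR$ such that $(\bR,\tau^*)$ is a model of topological
sweetness which extends $(\bP,\tau)$.
\end{theorem}

\begin{proof}
By (I2), every non-empty member of $\dot\cB$ contains $\emptyset_\dbQ$.
Hence we may remove the empty set from $\dot\cB$ and add
$\{\emptyset_\dbQ\}$ to it without harming (I1)--(I3). (Refining a topology
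creates no new convergent sequences.) Fix names $\dot V_k$ (for $k<\omega$)
which are forced to list $\dot\cB$, with $\dot V_0=\{\emptyset_\dbQ\}$.

With $x=(p,\dot q)\in\bP*\dbQ$ associate the upper sets
\[D_k(x)=\{s\in\bP: s\geq p\ \&\ s\forces\dot q\in\dot V_k\}.\]
By (I2) and the choice of $\dot V_0$ we have:
\begin{enumerate}
\item[(a)] if $x\leq y$, then $D_k(y)\subseteq D_k(x)$;
\item[(b)] $D_0(x)=\{s\in\bP:s\geq x\}$, and $D_k(p)=p^\uparrow$ for
$p\in\bP$.
\end{enumerate}
Put
\[\begin{array}{lcl}
\bR&=&\{(p,\dot q)\in\bP*\dbQ:(\exists k<\omega)(p\forces\dot q\in\dot
V_k)\},\\[2pt]
{[U,k]}&=&\{x\in\bR: U\cap D_k(x)\neq\emptyset\}\qquad\mbox{ for }U\in\tau,\
k<\omega,
\end{array}\]
and let $\tau^*$ be the topology on $\bR$ generated by the members of $\tau$
and the sets $[U,k]$.

The sets $\dot V_k$ are forced to cover $\dbQ$, so $\bR$ is dense. It
includes $\bP$, so $\bP\lessdot\bR$. To generate $\tau^*$ it suffices to use
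sets $U$ from a countable basis of $\tau$, which gives (T1). From
$\tau\subseteq\tau^*$ we get (T2) and $\bP\in\tau^*$. By (b) and \ref{down},
$[U,k]\cap\bP=U^\downarrow\in\tau$, and thus $\tau^*\rest\bP=\tau$.
\medskip

It remains to check (T3). Suppose that, in $(\bR,\tau^*)$,
\[x_n=(p_n,\dot q_n)\to x\qquad\mbox{ and }\qquad x\leq y=(p,\dot q)\in
W\in\tau^*.\]
If $U\in\tau$ meets $D_k(y)$, then $x\in[U,k]$ by (a), so $U$ meets
$D_k(x_n)$ for almost all $n$. We may therefore apply \ref{thin} to
$D_k=D_k(y)$ and $D_{k,n}=D_k(x_n)$. Let $X$ and $E_k$ be as there.

If $y\in\bP$, then $y\in (W\cap\bP)\cap D_0$, so by $(\circledast)$ it has
an extension $t\in W\cap E_0$. By (b), $t\geq x_n$ for almost all $n\in X$,
and we are done. So assume that $y\notin\bP$. Then no member of $\tau$
contains $y$, and we may fix $U_i\in\tau$ and $k_i<\omega$ (for $i<m$) with
\[y\in\bigcap_{i<m}[U_i,k_i]\subseteq W.\]
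Fix also $k_m$ such that $p\forces\dot q\in\dot V_{k_m}$.

\begin{claim}
\label{conv}
The condition $p$ forces that $\langle\dot q_n:n\in X\rangle$ converges to
$\dot q$.
\end{claim}

\begin{proof}[Proof of the claim]
If not, then for some $k$, some $s\in D_k$ forces that $\dot q_n\notin\dot
V_k$ for infinitely many $n\in X$. But by $(\circledast)$, $s$ has an
extension in $E_k$, and this extension forces the opposite.
\end{proof}

By \ref{down}, the set $O=\bigcap_{i<m}(U_i\cap D_{k_i})^\downarrow$ is open
in $\bP$, and $p\in O\cap D_{k_m}$. By $(\circledast)$, $p$ has an extension
$r\in O\cap E_{k_m}$. For $i<m$, the definition of $O$ lets us extend $r$
into $U_i\cap D_{k_i}$, and then $(\circledast)$ lets us extend further to
some $t_i\in U_i\cap E_{k_i}$. Put $t_m=r$. After deleting finitely many
elements of $X$ we have
\[r\leq t_i\in D_{k_i}(y)\cap\bigcap_{n\in X}D_{k_i}(x_n)\qquad\mbox{ for
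all }i\leq m.\]
In particular, $r\geq p_n$ for $n\in X$, and $t_i\forces\dot S\subseteq\dot
V_{k_i}$, where $\dot S$ is the name for $\{\dot q\}\cup\{\dot q_n:n\in
X\}$.

Thus $r=t_m$ forces that at least one of the sets $\dot V_{k_0},\ldots,\dot
V_{k_m}$ includes $\dot S$, and so, by (I1), that the intersection of those
which do is in $\dot\cB$. By \ref{conv}, (I3) and the maximal principle,
there is a name $\dot q^*$ for a condition in $\dbQ$ such that $r$ forces
\begin{center}
``$\dot q^*$ is an upper bound of $\dot S$, and for all $i\leq m$,
if $\dot S\subseteq\dot V_{k_i}$ then $\dot q^*\in\dot V_{k_i}$''.
\end{center}
Let $z=(r,\dot q^*)$. It extends $y$ and every $x_n$ with $n\in X$.
Moreover, $t_i\in D_{k_i}(z)$ for all $i\leq m$. For $i=m$ this says that
$z\in\bR$, and for $i<m$ it gives $z\in[U_i,k_i]$. Hence $z\in W$, as
required.
\end{proof}

\subsection{An example}
For illustration we recover Stern's result on the Hechler forcing notion.

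\begin{example}
Order $\omega\times\omega^\omega$ by letting $(n,f)\leq(m,g)$ when $n\leq
m$, $f\rest n=g\rest n$ and $f\leq g$ everywhere. For
$\sigma\in\omega^{<\omega}$ put
\[V_\sigma=\{(n,f): n\leq|\sigma|\ \&\ f\rest n\subseteq\sigma\ \&\
(\forall i<|\sigma|)(f(i)\leq\sigma(i))\},\]
and let $\cB$ consist of the intersections of finitely many (at least one)
of these downward closed sets. Suppose that $\emptyset\neq S\subseteq
V\in\cB$ and that the functions occurring in $S$ have a finite pointwise
supremum $g$. If $m$ is the largest first coordinate in $S$, then $(m,g)$ is
an upper bound of $S$ in $V$. This applies to finite $S$, giving (I2). It
also gives (I3), because $(n_j,f_j)\to(n,f)$ implies that, for each $i$,
$f_j(i)\leq f(i)$ for almost all $j$. So \ref{main} applies when $\dbQ$ is
the Hechler forcing notion of the extension.
\end{example}

\section{Epilogue}
Let us first record our debts to \cite{RoSh:672}. The set $\bR$ is theirs,
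except that we keep the pairs with trivial first coordinate. So are the
extra basic set $\dot V_0$, the requirement that $U$ meet $D_k(x)$, and the
plan of diagonalizing until $\dot q_n\to\dot q$ is forced. Downward closures
are used as basic open sets, for another purpose, in
\cite[Prop.~4.2.2]{RoSh:672}. Two classical ideas are in the background as
well. The sets $[U,k]$ come from the lower Vietoris topology, and
\ref{thin} is analogous to Riesz's theorem that a sequence converging in
measure has a subsequence converging almost everywhere.

The original proof (we refer to the arXiv version) goes through a two--part
lemma and five claims. Its basic neighbourhoods of $(p,\dot q)$ impose three
kinds of requirements: that $p\in U$, that $p\forces\dot q\in\dot V_k$, and
that $U$ meet $D_k(p,\dot q)$. The first two are not inherited by weaker
conditions. Accordingly, (T3) is first proved there for $x=y$, and two
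further claims about neighbourhoods in $\bR$ are needed for the general
case. Outside $\bP$ we impose only the third kind. The passage from $x$ to
$y$ then reduces to the inclusion (a), and those two claims disappear.

The other three claims of \cite{RoSh:672} find the subsequence and the upper
bound. They work with nested neighbourhoods in which any two or three
conditions have a common extension in a prescribed open set. No such
neighbourhoods are used here, since $(\circledast)$ extends a given
condition without leaving a given open set. That one property yields the
forced convergence, the condition $r$ and the witnesses $t_i$. As $r$ is
chosen before the $t_i$, they lie above it automatically.

Ros{\l}anowski and Shelah ask whether the hypothesis on $\dbQ$ can be
weakened, and we do not settle this. Our argument also depends on the
passage to a dense subset, since the index $k_m$ is what guarantees that
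$\dot S$ has an upper bound. This suggests the following question.

\begin{problem}
In \ref{main}, can one always take $\bR$ to be the whole of $\bP*\dbQ$?
\end{problem}

\end{document}
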